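\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fl}{\operatorname{Fl}}

\title{A Short Construction of the Lifting Map\\ of a Singularly Foliated Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of MacDonald's theorem that the invariant
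jets and germs of a singularly foliated bundle admit smooth parallel transport
along leafwise paths. The proof rests on one observation: on the $k$-jets over a
point, for $k$ finite, a time-dependent flow is a finite product of
time-independent ones. We also show that the uniqueness clause of the theorem is
false as printed in the case of germs, and prove a corrected form.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the lifting theorem on which MacDonald~\cite{Mac}
bases the holonomy groupoids of a singularly foliated bundle. Our argument uses
cut-off functions, elementary facts about jets and the standard theory of
ordinary differential equations. It quotes no theorem about singular foliations.

The holonomy groupoid of a regular foliation was constructed from leafwise paths
by Winkelnkemper~\cite{Wink}. Debord~\cite{Deb} treated a large class of singular
foliations, and Androulidakis and Skandalis~\cite{AS} treated all locally finitely
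generated involutive modules of vector fields. Garmendia and Villatoro~\cite{GV}
then recovered the groupoid of~\cite{AS} from a diffeological space of paths.
MacDonald's approach, first for regular foliations~\cite{MacReg} and then for
singular ones~\cite{Mac}, is to identify two leafwise paths when they transport the
invariant jets or germs of a bundle in the same way. Write $\PP(\FF)$ for the space
of leafwise paths and $\Gamma_k^{\FF}$ for the space of invariant $k$-jets, or of
invariant germs if $k=\g$. The transport is supplied by the following result.

\begin{Theorem}[see Theorem~\ref{main}]\label{intro}
For every singularly foliated bundle and every $k\in\{0,1,\dots,\infty,\g\}$,
transport by flows defines a smooth lifting map
\[
L_k\colon\PP(\FF)\times_M\Gamma_k^{\FF}\longrightarrow\PP\big(\Gamma_k^{\FF}\big).
\]
The lift of a leafwise path solves the parallel transport equation over that path.
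It is the only solution with its initial value if $k\leq\infty$, and the only
uniform solution with its initial value if $k=\g$.
\end{Theorem}

This contains the whole of \cite[Theorem~1.1]{Mac}. It also contains the detailed
form \cite[Theorem~4.10]{Mac}, apart from one clause, which is false: there,
uniqueness for germs is asserted without the word ``uniform''. A solution is
uniform if the equation holds on a neighbourhood in $M$ that can be chosen locally
independently of time. The argument in~\cite{Mac} tacitly assumes this, and
Example~\ref{jump} shows that it cannot be omitted. The definition of the holonomy
groupoids uses only $L_k$ and is unaffected.

The proof in~\cite{Mac}, which is the only earlier one that we know, has three
parts. Invariance of the transported jet is deduced from the invariance of $\FF$
under time-dependent flows, quoted from~\cite{AS,GV}. Uniqueness is deduced from a
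description of the tangent spaces of the bundle of germs
\cite[Proposition~3.9]{Mac}. Smoothness is obtained by following the domains of
three composed local maps, with the help of \cite[Lemma~4.11]{Mac}. We need none of
these ingredients. After a cut-off, all our flows are automorphisms of the whole
bundle, so there are no domains to follow. Invariance is checked only for
time-independent flows, where it is a linear differential equation, and one further
equation in a finite-dimensional space reduces the general case to this one.
Uniqueness for germs is the method of characteristics. The argument also settles
three points that~\cite{Mac} takes for granted: the lifted time-dependent flow
exists, the lift does not depend on the vector field chosen to represent a path,
and a smooth family of paths has a smooth family of representatives.

The formula for $L_k$ is MacDonald's, and both of our differential equations have
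classical sources. The linear one goes back to Hermann~\cite{Her}. We use it as
Garmendia and Yudilevich~\cite{GY} do in their proof of
\cite[Proposition~1.6]{AS}, but on the total space. Writing a time-dependent flow as
a product of exponentials is the method of Wei and Norman~\cite{WN} for
finite-dimensional Lie algebras, and the resulting completeness statement is akin to
a theorem of Palais~\cite{Pal}. Our contribution is to apply this method over a
single fibre of a jet bundle, where the module $\FF$ leaves only a
finite-dimensional trace.

Section~\ref{sec2} recalls the definitions. Section~\ref{sec3} contains the two
differential equations. In Section~\ref{sec4} we prove the theorem and then give
examples, not needed for the proof, which explain the form of the statement.
Section~\ref{sec5} contains some closing comments.

\section{Background and conventions}\label{sec2}

\subsection{Notation}

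Our reference for diffeology is~\cite{IZ}. Velocities of curves are internal tangent
vectors~\cite{CW}. We use only that a plot $R$ induces a linear map $R_*$ on tangent
vectors, and that the chain rule holds. Intervals carry the subspace diffeology,
which for maps into manifolds gives the usual smoothness up to the endpoints
\cite[Section~24]{KM}. A family $\sigma_u$ of local sections of a bundle is
\emph{smooth} if $(u,y)\mapsto\sigma_u(y)$ is a smooth map with open domain. The flow
of a time-dependent vector field $X$ from time $s$ to time $t$ is $\Fl^X_{t,s}$, and
that of a time-independent field $Y$ is $\exp(tY)$.

\subsection{Singularly foliated bundles}

A \emph{singular foliation} $\FF$ of a manifold $M$ is a subsheaf of
$C^\infty_M$-modules of the sheaf of vector fields, closed under brackets, such that
each point has a neighbourhood $\OO$ for which $\FF(\OO)$ is finitely generated.

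\begin{Definition}[{\cite[Definition~4.3]{Mac}}]
A \emph{singularly foliated bundle} is a fibre bundle $\pi\colon B\to M$ with a
singular foliation $\FF$ of $M$ and a $C^\infty_M$-linear, bracket-preserving sheaf
morphism $\ell$, taking $Y\in\FF(\OO)$ to a vector field $\ell Y$ on $\pi^{-1}(\OO)$,
such that
\begin{enumerate}\itemsep=0pt
\item $\ell Y$ projects to $Y$;
\item each integral curve of a time-independent $Y$ lifts, through any point above
it, to an integral curve of $\ell Y$ on the same interval;
\item $\ell$ takes smooth families to smooth families.
\end{enumerate}
\end{Definition}

We fix such a bundle throughout, and write $\FF_c$ for the compactly supported
elements of $\FF(M)$. Multiplication by a bump function shows that every germ of $\FF$
is represented in $\FF_c$. For $Y\in\FF_c$, the field $\ell Y$ is complete by item~2.
An \emph{admissible field} is a smooth family $X=(X_t)_{t\in I}$ in $\FF_c$, indexed by
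an interval and supported in a single compact set.

\subsection{Jets and germs}

For $k\leq\infty$, let $\Gamma_k$ be the space of $k$-jets $[\sigma]^k_x$ of local
sections of $\pi$. It is a manifold for finite $k$, with $\Gamma_0=B$, and
$\Gamma_\infty$ is the projective limit. Let $\Gamma_\g$ be the space of germs
$[\sigma]^\g_x$. Its plots are the maps that are locally of the form
$u\mapsto[\sigma_u]^\g_{x(u)}$ with $\sigma_u$ and $x(u)$ smooth. The space
$\Gamma_\g(\FF)$ of germs of sections of $\FF$ is defined likewise. We write
$\Gamma_{k,x}$ for the fibre of $\Gamma_k$ over $x$.

An automorphism $\Phi$ of $B$ covering a diffeomorphism $\phi$ of $M$ acts by
\begin{equation}\label{action}
\Phi\cdot\sigma=\Phi\circ\sigma\circ\phi^{-1},\qquad
\Phi\cdot[\sigma]^k_x=[\Phi\cdot\sigma]^k_{\phi(x)}.
\end{equation}
For a smooth family $\Phi_u$, the map $(u,\xi)\mapsto\Phi_u\cdot\xi$ is smooth. For jets
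this is the chain rule, and for germs it holds because $\Phi_u\cdot\sigma_v$ is a
smooth family whenever $\sigma_v$ is.

The \emph{prolongation} of $\ell Y$ is the vector field
\[
\pf^k(\ell Y)(\xi)=\frac{\dd}{\dd h}\bigg|_{0}\exp(h\,\ell Y)\cdot\xi .
\]
Its value at $\xi$ depends only on the germ of $Y$ at the base point of $\xi$. For
finite $k$ we recall two standard facts (see \cite[Section~2.3]{Olv}). The value at
$[\sigma]^k_x$ is a linear function of the $k$-jet of $\ell Y$ at $\sigma(x)$. The flow
of a prolongation, time-dependent or not, is the action~\eqref{action} of the original
flow.

For a local section $\sigma$ and $Y\in\FF_c$, put
\[
\nabla_Y\sigma=\dd\sigma\circ Y-\ell Y\circ\sigma .
\]
This is a vertical vector field along $\sigma$, and it is $C^\infty(M)$-linear in $Y$.

\begin{Definition}\label{inv}
The class $[\sigma]^k_x$ is \emph{invariant} if, for every $Y\in\FF_c$, the derivatives
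of $\nabla_Y\sigma$ of order less than $k$ vanish at $x$ (for $k\leq\infty$), or
$\nabla_Y\sigma$ vanishes near $x$ (for $k=\g$). The invariant classes form the subspace
$\Gamma_k^\FF\subset\Gamma_k$.
\end{Definition}

This is \cite[Definition~4.8]{Mac}, written out. For jets, it is the coordinate formula
for the vertical prolongation given there. For germs, it is the meaning given to that
definition by \cite[Proposition~3.9]{Mac} and used in \cite[Proposition~4.9]{Mac}; see
also Remark~\ref{flat}. Since $\FF$ is locally finitely generated, an invariant germ has
a representative $\sigma$ with $\nabla_Y\sigma=0$ on its whole domain for all $Y$ at
once. Thus \emph{a germ at $x$ is invariant exactly when the $1$-jets of a
representative are invariant at all points near $x$}.

\subsection{Leafwise paths}

For a diffeological space $\XX$, the space $\PP(\XX)$ consists of the pairs $(c,d)$,
where $d\geq0$ and $c\colon[0,\infty)\to\XX$ is smooth, constant near $0$ and constant
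near $[d,\infty)$. A map $p\mapsto(c_p,d_p)$ into $\PP(\XX)$ is smooth when
$p\mapsto d_p$ and $(p,t)\mapsto c_p(t)$ are smooth.

The space of \emph{leafwise paths} $\PP(\FF)\subset\PP(\Gamma_\g(\FF))$
\cite[Definition~3.15]{Mac} consists of the paths $c(t)=[X_t]^\g_{\gamma(t)}$ such that
$X$ is a smooth family of sections of $\FF$ on a fixed neighbourhood of the image of
$\gamma$, one has $\dot\gamma(t)=X_t(\gamma(t))$, and $c(t)$ is the zero germ for $t=0$
and for $t\geq d$. We denote such a path by $(\gamma,[X]^\g,d)$. The family $X$ is only a
representative: the path remembers nothing of it but the germs $c(t)$.

\section{Flows on the total space}\label{sec3}

Let $G$ be the group of automorphisms of $B$ generated by the maps $\exp(\ell Y)$ with
$Y\in\FF_c$.

\begin{Lemma}\label{linear}
Pullback by any element of $G$ preserves $\ell(\FF_c)$. Consequently $G$ preserves
$\Gamma_k^\FF$ for every $k$.
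\end{Lemma}

\begin{proof}
Let $Z,Y_1\in\FF_c$, and put $\phi_t=\exp(tZ)$ and $\Phi_t=\exp(t\,\ell Z)$. Using local
generators and a partition of unity, choose $Y_2,\dots,Y_m\in\FF_c$ whose
$C^\infty(M)$-span contains every element of $\FF_c$ supported in the support of $Z$.
Then $[Z,Y_i]=\sum_jc_{ij}Y_j$ with $c_{ij}\in C^\infty(M)$, and so
\[
\frac{\dd}{\dd t}\,\Phi_t^*\ell Y_i=\Phi_t^*\ell[Z,Y_i]
=\sum_j(c_{ij}\circ\phi_t\circ\pi)\,\Phi_t^*\ell Y_j .
\]
At each $b\in B$ this is a linear system whose coefficients depend only on $t$ and
$\pi(b)$. Its fundamental matrix therefore has entries $m_{ij}(t)\in C^\infty(M)$, and
$\Phi_t^*\ell Y_1=\ell\big(\sum_jm_{1j}(t)Y_j\big)$. This proves the first claim.

If $\Phi\in G$ covers $\phi$ and $\Phi^*\ell Y=\ell Y'$, then $Y'=\phi^*Y$, and the chain
rule gives
\[
\nabla_Y(\Phi\cdot\sigma)\circ\phi=\dd\Phi\circ\nabla_{Y'}\sigma .
\]
Each vanishing condition in Definition~\ref{inv} thus passes from $\sigma$ to
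$\Phi\cdot\sigma$.
\end{proof}

The next proposition is the heart of the proof.

\begin{Proposition}\label{product}
Let $X$ be an admissible field on an interval $I$. The flow
$\Phi_{t,s}=\Fl^{\ell X}_{t,s}$ is defined on all of $B$ for all $s,t\in I$. If $k$ is
finite, then on each fibre of $\Gamma_k$ the map $\Phi_{t,s}$ agrees with an element of
$G$. Consequently $\Phi_{t,s}$ preserves $\Gamma_k^\FF$ for every
$k\in\{0,1,\dots,\infty,\g\}$.
\end{Proposition}

\begin{proof}
Fix a finite $k$ and write $\widetilde Y=\pf^k(\ell Y)$ for $Y\in\FF_c$. By
Lemma~\ref{linear}, the pullback of such a field by an element of $G$ is another such
field. Let $\gamma\colon I\to M$ be an integral curve of $X$, fix $t_0\in I$, and put
$x=\gamma(t_0)$. Consider the space of restrictions
\[
V=\big\{\widetilde Y|_{\Gamma_{k,x}}:Y\in\FF_c\big\}.
\]
It is finite-dimensional: if $Y$ is expanded in local generators, then
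$\widetilde Y|_{\Gamma_{k,x}}$ is a linear function of the $k$-jets at $x$ of the
coefficients. Choose $Y_1,\dots,Y_r\in\FF_c$ giving a basis of $V$, and let
\[
E(a)=\exp(a_1\,\ell Y_1)\cdots\exp(a_r\,\ell Y_r)\in G,\qquad a\in\RB^r,
\]
act on $\Gamma_k$. Then $\partial_{a_i}E(a)=\dd E(a)\circ W_i(a)$, where $W_i(a)$ is the
pullback of $\widetilde Y_i$ by the product of the factors to the right of the $i$th.
Hence $t\mapsto E(a(t))\cdot\xi$ is an integral curve of $\widetilde X$, for every
$\xi\in\Gamma_{k,x}$ at once, provided that
\begin{equation}\label{wn}
\sum_i\dot a_i\,W_i(a)=E(a)^*\widetilde X_t\qquad\text{on }\Gamma_{k,x}.
\end{equation}
The restrictions of $W_i(a)$ and of $E(a)^*\widetilde X_t$ lie in $V$. They are smooth
$V$-valued functions of $(a,t)$, because their values at each point are smooth and point
evaluations span $V^*$. Since $W_i(0)=\widetilde Y_i$, the $W_i(a)$ give a basis of $V$
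for small $a$. Thus \eqref{wn} is a smooth ordinary differential equation for $a$, and it
has a solution with $a(t_0)=0$ on an interval $J\ni t_0$ that is open in $I$.

The map $E(a(t))$ takes $\Gamma_{k,x}$ onto $\Gamma_{k,\gamma(t)}$. So, for $s,t\in J$,
the flow of $\widetilde X$ from $s$ to $t$ exists on all of $\Gamma_{k,\gamma(s)}$, and
there it equals $E(a(t))E(a(s))^{-1}\in G$. Any compact subinterval of $I$ can be cut into
finitely many pieces, each contained in such a $J$. Taking $k=0$ proves the first
assertion, and taking any finite $k$ proves the second.

By Lemma~\ref{linear}, $\Phi_{t,s}$ now preserves $\Gamma_k^\FF$ for finite $k$, and hence
for $k=\infty$. The case $k=\g$ is the case $k=1$, applied at every point near the base
point of the germ.
\end{proof}

\section{The lifting map}\label{sec4}

\subsection{Construction and smoothness}

Let $X$ be a smooth family of sections of $\FF$ with integral curve $\gamma$. The
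\emph{parallel transport equation} for a smooth curve $f$ in $\Gamma_k$ over $\gamma$ is
\begin{equation}\label{ode}
\dot f(t)=\pf^k(\ell X_t)(f(t)).
\end{equation}
For $k=\g$, we call $f$ a \emph{uniform solution} if every time has a neighbourhood $J$
on which $f(t)=[\sigma_t]^\g_{\gamma(t)}$, for a smooth family of sections over a fixed
open set $\OO\supset\gamma(J)$ satisfying
\begin{equation}\label{pde}
\partial_t\sigma_t+\nabla_{X_t}\sigma_t=0\qquad\text{on }J\times\OO .
\end{equation}
This is \eqref{ode}, written out for representatives.

\begin{Theorem}\label{main}
Let $k\in\{0,1,\dots,\infty,\g\}$. For $p=(\gamma,[X]^\g,d)\in\PP(\FF)$ and
$\xi=[\sigma]^k_{\gamma(0)}\in\Gamma_k^\FF$, put
\begin{equation}\label{lift}
f(t)=\big[\Fl^{\ell X}_{t,0}\circ\,\sigma\circ\Fl^X_{0,t}\big]^k_{\gamma(t)},\qquad t\geq0 .
\end{equation}
Then $L_k(p,\xi)=(f,d)$ is a well-defined smooth map
$\PP(\FF)\times_M\Gamma_k^\FF\to\PP(\Gamma_k^\FF)$, and $f$ solves \eqref{ode} in
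$\Gamma_k^\FF$. Among curves over $\gamma$ starting at $\xi$, it is the only solution if
$k\leq\infty$, and it is the only uniform solution if $k=\g$.
\end{Theorem}

In~\cite{Mac} it is assumed that every fibre of $\Gamma_k^\FF$ is nonempty. We do not need
this. The following lemma gives uniqueness, and with it independence of the representative.

\begin{Lemma}\label{unique}
Let $X$ be an admissible field with integral curve $\gamma$, let
$\xi\in\Gamma_{k,\gamma(s)}$, and put $f(t)=\Phi_{t,s}\cdot\xi$, where
$\Phi_{t,s}=\Fl^{\ell X}_{t,s}$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $k\leq\infty$, any solution of \eqref{ode} with value $\xi$ at $s$ equals $f$.
If $k=\g$, then $f$ is the unique uniform solution over $\gamma$ with this value.
\item[$2.$] If $\xi$ is invariant, then $f$ depends on $X$ only through $\gamma$ and the germs
$[X_t]^\g_{\gamma(t)}$.
\end{enumerate}
\end{Lemma}

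\begin{proof}
For finite $k$, equation \eqref{ode} is an ordinary differential equation on a manifold, and
over $\gamma$ it involves only the germs $[X_t]^\g_{\gamma(t)}$. Both claims follow. They
pass to $k=\infty$ by projecting to each finite order.

Let $k=\g$. Along an integral curve $y(t)$ of $X$, a smooth family of sections satisfies
\[
\frac{\dd}{\dd t}\,\sigma_t(y(t))-\ell X_t\big(\sigma_t(y(t))\big)
=\big(\partial_t\sigma_t+\nabla_{X_t}\sigma_t\big)(y(t)).
\]
So \eqref{pde} says that $\sigma_t$ takes integral curves of $X$ to integral curves of
$\ell X$. The family $\Phi_{t,s}\cdot\sigma$ does so, and hence $f$ is a uniform solution.
Conversely, a uniform solution $f'$ satisfies $f'(t)=\Phi_{t,t_0}\cdot f'(t_0)$ for $t$ near
any given $t_0$. Then $\Phi_{s,t}\cdot f'(t)$ is locally constant, so it equals $f'(s)$. This
proves item~1.

For item~2, fix $t_0$. By Proposition~\ref{product}, $f(t_0)$ has a representative $\rho$ with
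$\nabla_Y\rho=0$ for all $Y\in\FF_c$. The constant family $\sigma_t=\rho$ satisfies \eqref{pde}
for \emph{every} admissible field. Item~1 for $X$ gives $f(t)=[\rho]^\g_{\gamma(t)}$ near $t_0$.
Thus $f$ is a uniform solution for any admissible $X'$ with integral curve $\gamma$, and item~1
for $X'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The lift.} Multiplying $X$ by a bump function equal to $1$ near the compact image of
$\gamma$ changes neither $p$ nor \eqref{ode} nor \eqref{lift}. So we may take $X$ admissible. By
Proposition~\ref{product}, $f(t)=\Phi_{t,0}\cdot\xi$ exists and lies in $\Gamma_k^\FF$.
Lemma~\ref{unique} gives the uniqueness assertions and shows that $f$ depends only on $(p,\xi)$.
Near $0$ and near $[d,\infty)$ the germs $[X_t]^\g_{\gamma(t)}$ vanish, so comparison with the
zero field in Lemma~\ref{unique}(2) shows that $f$ is constant there.

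\emph{Smoothness.} Let $w\mapsto(p_w,\xi_w,t_w)$ be a plot of
$\big(\PP(\FF)\times_M\Gamma_k^\FF\big)\times[0,\infty)$, and let $f_w$ be the lift of
$(p_w,\xi_w)$. We must show that $f_w(t_w)$ is smooth in $w$ near any $w_0$. Choose any admissible
representative $X^w$ of each $p_w$, and put $\theta=t_w\tau^2$ for $\tau\in\RB$. Then
\[
(w,\tau)\longmapsto[X^w_\theta]^\g_{\gamma_w(\theta)}
\]
is a plot of $\Gamma_\g(\FF)$. Near each $(w_0,\tau_0)$ it is therefore represented by a smooth
family of sections of $\FF$, which a bump function puts in $\FF_c$. Patch finitely many of these by
a partition of unity in $\tau$. This gives a smooth family $Y^w_\tau$, supported in one compact set,
which represents the plot for $w$ near $w_0$ and $\tau\in[0,1]$.

The admissible fields $2t_w\tau\,Y^w_\tau$ and $2t_w\tau\,X^w_\theta$ have the same germs along their
common integral curve $\tau\mapsto\gamma_w(\theta)$, and the second is a reparametrisation of $X^w$.
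By Lemma~\ref{unique}(2),
\[
f_w(t_w)=\Psi^w\cdot\xi_w,
\]
where $\Psi^w$ is the flow of $\ell(2t_w\tau\,Y^w_\tau)$ from $\tau=0$ to $\tau=1$. Flows depend
smoothly on parameters and the action \eqref{action} is smooth, so this is a plot.

\emph{The equation.} At $t=0$ both sides of \eqref{ode} vanish. For $t>0$ and small $(a,b)$, let
$R(a,b)$ be the image of $f(t)$ under the flow of $a\,\ell X_{t+b\tau}$ from $\tau=0$ to $\tau=1$. By
Proposition~\ref{product}, $R$ is a plot of $\Gamma_k^\FF$, and
\[
R(h,h)=f(t+h),\qquad R(h,0)=\exp(h\,\ell X_t)\cdot f(t),\qquad R(0,h)=f(t).
\]
Therefore $\dot f(t)=R_*(1,1)=R_*(1,0)+R_*(0,1)=\pf^k(\ell X_t)(f(t))$.
\end{proof}

\subsection{Examples concerning flat germs}

Let $e(y)=\exp(-1/y^2)$, with $e(0)=0$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$, and put
\[
h_t(y)=e(y)\chi(t/y)\quad\text{for }y>0,\qquad h_t(y)=0\quad\text{for }y\leq0 .
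\]
This is smooth in $(t,y)$, since the derivatives of $\chi(t/y)$ grow only polynomially in $1/y$. The germ
of $h_t$ at $0$ is zero for $t\leq0$, and is one and the same nonzero germ for all $t>0$. In both examples,
$B=M\times\RB$ and $\ell$ is the trivial lift.

\begin{Example}[uniformity is needed]\label{jump}
Let $\FF$ be generated by $\partial_x$ on $\RB^2$. Then $c(t)=[h_t(y)]^\g_0$ is a smooth curve in
$\Gamma_\g^\FF$. It is locally constant away from $t=0$, and $c(2t)=c(t)$ gives $2\dot c(0)=\dot c(0)$. So
$\dot c$ vanishes identically. Over the constant path at the origin with $X=0$, both the zero curve and
$t\mapsto c(t-1)$ solve \eqref{ode} with initial value $0$. The unrestricted uniqueness in
\cite[Theorem~4.10]{Mac} thus fails for $k=\g$, even for a regular foliation. By Theorem~\ref{main} for
$k=\infty$, any two solutions with the same initial germ do have the same infinite jets.
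\end{Example}

\begin{Example}[the flow need not preserve $\FF$]\label{shear}
Let $\FF$ be generated by $\partial_x$ and $e(y)\partial_z$ on $\RB^3$, and put
$X_t=x\,\partial_t\big(h_{t-1}(y)\big)\,\partial_z$. Each $X_t$ vanishes near $\{y=0\}$. It therefore lies in
$\FF$, and $X$ represents the same leafwise path at the origin as the zero field. Yet
\[
\Fl^X_{2,0}(x,y,z)=(x,y,z+xh_1(y)).
\]
So a leafwise path does not determine the germ of its flow, which is why Lemma~\ref{unique}(2) is needed.
Moreover this flow sends $\partial_x$ to $\partial_x+h_1(y)\partial_z$, which is not in $\FF$ near the origin,
because $h_1/e$ jumps at $0$. There is no conflict with~\cite{GV}, where a time-dependent element of $\FF$
must have smooth coefficients with respect to local generators (see also \cite[Section~1.3]{LLR}). The paths
of~\cite{Mac} need not have this property, and Proposition~\ref{product} does not require it.
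\end{Example}

\begin{Remark}\label{flat}
In~\cite{Mac}, invariance of a germ $[\sigma]^\g_x$ is phrased as the vanishing of the velocity of
$a\mapsto[\exp(a\,\ell Y)\cdot\sigma]^\g_x$, and Proposition~3.9 there identifies this velocity, up to sign,
with the germ of $\nabla_Y\sigma$. That identification fails for flat germs, and it is the condition on
$\nabla_Y\sigma$ that must be kept. To see this, take $\sigma=z$ in Example~\ref{shear}. For $Y\in\FF_c$ we have
$\exp(a\,\ell Y)\cdot z=z+a\,u_a\,e(y)$, for a smooth family of functions $u_a$. The plot
\[
P(a,b)=\big[z+a\,u_a\big(e(y)-h_{b^2}(y)-h_{b^2}(-y)\big)\big]^\g_0
\]
is constant on the lines $a=b$ and $a=0$, so $a\mapsto P(a,0)$ has zero velocity. But
$\nabla_{e\partial_z}z=e$ has nonzero germ. If the germ of $z$ were counted as invariant, then \eqref{lift} would
not be well defined, since $X$ moves this germ and the zero field does not.
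\end{Remark}

\section{Outlook}\label{sec5}

We close with two comments. First, for finite $k$ the proof uses nothing about $\Gamma_k^\FF$ except that $G$
preserves it. Theorem~\ref{main} therefore holds for any $G$-invariant subset of a finite jet bundle, and so for
other conventions on the order of invariance.

Second, the proof of Lemma~\ref{unique}(2) shows that the transport of an invariant germ depends only on the curve
$\gamma$, and not on the vector field at all. In particular it is trivial over a leaf that is a point, as was
observed for the foliation of the plane by circles in \cite[Example~4.16]{Mac}. A construction of the full
Androulidakis--Skandalis groupoid by parallel transport, as sought in \cite[Section~5]{Mac}, will thus have to
transport something other than invariant germs of sections.

\end{document}
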